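\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Spectrum maximizing words are rare]{Spectrum maximizing words of pairs of real $2\times2$ matrices are rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{joint spectral radius, spectrum maximizing product, forbidden word, palindrome, symmetric discrete interval exchange}


\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
Bochi and Laskawiec asked which binary words can be the spectrum maximizing product, unique up to isospectrality, of a pair of real $2\times 2$ matrices. We show that almost none can: among the $2^n$ words of length $n$, at most $(6^{1/4}+o(1))^n$ occur. We give a factor of length $12$ that none of them contains. On an open set of pairs, defined by the signs of a few determinants, we prove that they encode a symmetric exchange of four arcs, so that they are products of two palindromes.
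\end{abstract}

\section{Introduction}

The joint spectral radius of two matrices is the largest exponential growth rate of their products. It is often attained by repeating one finite product, which is then called spectrum maximizing. For real $2\times2$ matrices, the binary words describing these products have been determined in several families, where they are mostly Christoffel words \cite{BM,JP,K1,L}. Other words appear outside these families \cite{BL,K2}, and little is known about them in general.

Bochi and Laskawiec asked which words can be spectrum maximizing for some pair of real $2\times2$ matrices, when the only ties allowed are those forced by trace identities \cite[Question 5.3]{BL}. Vladimirov showed that not all words can, by excluding $aabababb$ \cite{V}. We know of no earlier result that excludes a positive proportion of the words.

This article shows that the words which occur are the exception. Our main result (Theorem \ref{main}) has the following consequences.

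- For large $n$, the proportion of the words of length $n$ that occur is less than $0.79^n$.

- No word containing the factor $(ab)^4baab$ occurs.

- For the pairs $(A,B)$ with positive determinants such that $\det(A-B)$ and $\det(A+B)$ have opposite signs, the words that occur are products of two palindromes, and their number is polynomial in $n$.

The first two statements make no assumption on the matrices. They answer the question of Bochi and Laskawiec for all words outside an exponentially small proportion. We do not obtain a complete list of the words that occur.

Section 2 contains the definitions and an account of earlier work. The main theorem is stated in Section 3. Its proof occupies Section 5 and rests on the lemmas of Section 4. The statements above are derived in Section 6.

\section{Spectrum maximizing words}

\subsection{Words}

All words are on the alphabet $\{a,b\}$, and $|u|$ is the length of $u$. A nonempty word is {\em primitive} if it is not a power of a shorter word. The words $uv$ and $vu$ are {\em conjugate}. We write $\tilde u$ for the reversal of $u$; a {\em palindrome} is a word equal to its reversal. If $w$ is conjugate to $\tilde w$, then $w$ is a product of two palindromes: from $w=uv$ and $\tilde w=vu$ we get $\tilde v\tilde u=vu$, hence $\tilde u=u$ and $\tilde v=v$.

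A {\em cyclic factor} of $w$ is a factor of some power of $w$. The number of cyclic factors of $w$ of length $m$ is denoted by $p_w(m)$.

\subsection{The joint spectral radius}\label{jsr}

Let $A,B$ be real $2\times2$ matrices, acting on row vectors. Let $u\mapsto M_u$ be the monoid morphism such that $M_a=A$ and $M_b=B$. The {\em joint spectral radius} of the pair is
$$
\hat\rho=\lim_{n\to\infty}\ \max_{|u|=n}\|M_u\|^{1/n}.
$$
It depends neither on the norm nor on the basis. If $\rho$ denotes the ordinary spectral radius, then $\rho(M_u)\leq\hat\rho^{\,|u|}$ for each word $u$.

We use one classical result, due to Barabanov \cite{Ba} (see also \cite[Chapter 2]{J}). If $A$ and $B$ have no common real eigenvector, then $\hat\rho>0$, and there is a norm on $\R^2$ such that $\|xA\|\leq\hat\rho\|x\|$ and $\|xB\|\leq\hat\rho\|x\|$ for all $x$. Such a norm is called {\em extremal}.

A primitive word $w$ is {\em spectrum maximizing} for $(A,B)$ if $\rho(M_w)=\hat\rho^{\,|w|}$. When $A=B$ is the identity, all primitive words have this property, so that ties must be restricted in some way. We call a spectrum maximizing word {\em minimal} if no shorter word is spectrum maximizing for the same pair. A word is {\em admissible} if it is a minimal spectrum maximizing word for at least one pair of real $2\times2$ matrices.

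The question in \cite{BL} is about a stronger property, {\em relative uniqueness}: $w$ is spectrum maximizing, and each spectrum maximizing word $w'$ is isospectral to $w$. The latter means that $M_w$ and $M_{w'}$ have the same eigenvalues for all choices of the two matrices. Taking scalar matrices, one sees that isospectral words have the same length. Thus a word that occurs with relative uniqueness is admissible, and all our restrictions apply to it.

\subsection{Symmetric exchanges of four arcs}\label{exchange}

Let $c_1,c_2,c_3,c_4$ be nonnegative integers with sum $n\geq1$, and let $s\in\Z/n\Z$. Cut the set $\{0,\ldots,n-1\}$, identified with $\Z/n\Z$, into consecutive intervals $I_1,I_2,I_3,I_4$ with $|I_h|=c_h$. Define a permutation $\pi$ of $\Z/n\Z$ by
\begin{equation}\label{pi}
\pi(x)=x+\sum_{i>h}c_i-\sum_{i<h}c_i+s\qquad\text{for } x\in I_h.
\end{equation}
It translates each interval, and the images of $I_4,I_3,I_2,I_1$ follow each other around the circle, starting at $s$. For $s=0$ this is a symmetric discrete interval exchange, as studied in \cite{FZ}.

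Give the label $a$ to the points of $I_1\cup I_2$ and the label $b$ to the others. When $\pi$ has a single cycle, the labels of $x,\pi(x),\ldots,\pi^{n-1}(x)$ form a word, which we call an {\em exchange word}. For example, $(c_1,c_2,c_3,c_4)=(3,0,4,0)$ and $s=5$ give $\pi(x)=x+2$ modulo $7$, and the word $aabbabb$.

The following property is known for $s=0$ (see \cite{SP,FZ}).

\begin{lemma}\label{twopal}
Each exchange word is a product of two palindromes.
\end{lemma}

\begin{proof}
Let $\alpha$ be the involution that reverses each interval $I_h$, that is, $\alpha(x)=2\sum_{i<h}c_i+c_h-1-x$ on $I_h$. Let $\beta$ be the involution $x\mapsto n-1+s-x$. Then $\pi=\beta\alpha$ by (\ref{pi}), so that $\pi^i\alpha=\alpha\pi^{-i}$ for all $i$. Since $\alpha$ preserves the labels, reading the cycle forwards from $\alpha(x)$ gives the same word as reading it backwards from $x$. Hence the word is conjugate to its reversal.
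\end{proof}

\subsection{Brief history of the problem}

Bousch and Mairesse \cite{BM} showed that a pair of matrices need not have any spectrum maximizing word. In their examples, and in those of Kozyakin \cite{K1} and of Jenkinson and Pollicott \cite{JP}, the maximizing sequences are Sturmian. Laskawiec \cite{L} described the spectrum maximizing words in several regions of the space of pairs. He left open the region where one matrix has nonreal eigenvalues, and the region of the so-called anti-parallel pairs. Kozyakin \cite{K2} studied non-Sturmian maximizing sequences numerically. Bochi and Laskawiec \cite{BL} found an open set of pairs whose spectrum maximizing words are the conjugates of $aababb$ and of its reversal; these words are not products of two palindromes. Vladimirov \cite{V} gave the first word that never occurs, and pointed out a possible link with double rotations.

Our method has two antecedents. The idea of comparing $\|xA\|$ with $\|xB\|$ along the projective line, for an extremal norm, is used in \cite{K1,K2}. Bochi and Rams \cite{BR} used non-crossing properties of extremal directions to prove that maximizing measures have zero entropy, under a domination and a non-overlapping hypothesis. We avoid such hypotheses by comparing words that differ by the position of one letter, whose difference is governed by the commutator $AB-BA$.

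\section{Restrictions on spectrum maximizing words}

\begin{theorem}\label{main}
Let $w$ be a minimal spectrum maximizing word for a pair $(A,B)$ of real $2\times2$ matrices. Then:

(i) $p_w(4k)\leq 12k\cdot6^k$ for each $k\geq1$;

(ii) the words $(ab)^4$ and $abbaab$ are not both cyclic factors of $w$;

(iii) if $\det A>0$, $\det B>0$ and $\det(A-B)\det(A+B)<0$, then $w$ is an exchange word.
\end{theorem}

The bound in (i) should be compared with the total number $16^k$ of words of length $4k$. It does not depend on the matrices, and this is what allows us to count the admissible words. Assertion (ii) resembles the balance property of Christoffel words, with the blocks $ab$ and $ba$ in the place of the letters. The last hypothesis of (iii) cannot be dropped. Indeed, the pair of \cite{BL} for which $aababb$ is minimal has positive determinants, with $\det(A-B)\approx2.84$ and $\det(A+B)\approx0.28$.

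We prove the theorem in Section \ref{proof}.

\section{Several lemmas}

Let $J=AB-BA$. The first lemma is essentially known (compare \cite{L}).

\begin{lemma}\label{comm}
If $\det J\geq0$, then $\hat\rho=\max(\rho(A),\rho(B))$.
\end{lemma}

\begin{proof}
One has $\tr J=\tr(JA)=\tr(JB)=0$.

Suppose that $\det J>0$. In a suitable real basis, $J$ is a nonzero multiple of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The trace conditions then mean that $A$ and $B$ are symmetric. Their Euclidean operator norms are therefore $\rho(A)$ and $\rho(B)$, and the result follows.

Suppose that $\det J=0$. If $J\neq0$, then $J=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ in a suitable basis, and the trace conditions mean that $A$ and $B$ are upper triangular. If $J=0$, they commute, hence are triangular in a common complex basis. In both cases, conjugation by a diagonal matrix makes the off-diagonal entries as small as we wish, which gives the result.
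\end{proof}

For the rest of this section, $w=w_1\cdots w_n$ is a minimal spectrum maximizing word for $(A,B)$, and $n\geq2$. No letter is spectrum maximizing, so that
\begin{equation}\label{J}
\det J<0
\end{equation}
by Lemma \ref{comm}. A common eigenvector of $A$ and $B$ would be annihilated by $J$, hence there is none. We divide both matrices by $\hat\rho$, so that $\hat\rho=1$, and we fix an extremal norm. The associated operator norm is also denoted by $\|\cdot\|$.

\begin{lemma}\label{tight}
For each word $u$ one has $\|M_u\|\leq1$, with equality if $u$ is a cyclic factor of $w$. If $0<|u|<n$, then $\rho(M_u)<1$.
\end{lemma}

\begin{proof}
The first inequality holds since $\|A\|,\|B\|\leq1$. If $u$ is a factor of $w^k$, then $1=\rho(M_w^k)\leq\|M_w^k\|\leq\|M_u\|$. If $u$ is nonempty and $\rho(M_u)=1$, then the primitive root of $u$ is spectrum maximizing, so that $|u|\geq n$.
\end{proof}

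In particular $|\det A|<1$ and $|\det B|<1$.

\begin{lemma}\label{square}
If $0<|u|<n$ and $\det M_u\leq0$, then $uu$ is not a cyclic factor of $w$.
\end{lemma}

\begin{proof}
The eigenvalues of $M_u$ are real, with nonpositive product. Let $\lambda\geq\mu$ be their absolute values; then $\lambda<1$, $|\tr M_u|=\lambda-\mu$ and $|\det M_u|=\lambda\mu$. By the Cayley--Hamilton theorem,
$$
\|M_u^2\|\leq\lambda-\mu+\lambda\mu=1-(1-\lambda)(1+\mu)<1.
$$
We conclude by Lemma \ref{tight}.
\end{proof}

The next lemma is the geometric basis of the proof. It holds for every norm on $\R^2$. We call {\em directions} the points of the real projective line, which is a circle.

\begin{lemma}\label{arcs}
Let $U,V$ be real $2\times2$ matrices with $\det U>0$, $\det V>0$ and $\det(U-V)<0$. Then $\|xU\|=\|xV\|$ for exactly two directions. One has $\|xU\|>\|xV\|$ on one of the two open arcs that they bound, and $\|xU\|<\|xV\|$ on the other.
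\end{lemma}

\begin{proof}
The change of variable $x\mapsto xU$ reduces the problem to the comparison of $\|x\|$ and $\|xC\|$, where $C=U^{-1}V$. The characteristic polynomial of $C$ is positive at $0$ and negative at $1$. Hence $C$ has eigenvalues $0<\mu<1<\lambda$, with eigenvectors $e,f$ such that $eC=\lambda e$ and $fC=\mu f$.

The directions other than those of $e$ and $f$ form two open arcs. They are parametrized by $\gamma(t)=\pm\lambda^te+\mu^tf$, $t\in\R$, with one sign for each arc. Fix the sign and let $\varphi(t)=\|\gamma(t)\|$. Note that $\gamma(t)C=\gamma(t+1)$.

Let $r<s<t$. Then $\gamma(s)=\alpha\gamma(r)+\beta\gamma(t)$ for some $\alpha,\beta>0$. Choose $\theta\in(0,1)$ such that $\lambda^\theta\mu^{1-\theta}=1$. By H\"older's inequality, which is strict here because $\gamma(r)$ and $\gamma(t)$ are not proportional,
$$
1=(\lambda^s)^\theta(\mu^s)^{1-\theta}=(\alpha\lambda^r+\beta\lambda^t)^\theta(\alpha\mu^r+\beta\mu^t)^{1-\theta}>\alpha+\beta.
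$$
It follows that $\varphi(s)<\max(\varphi(r),\varphi(t))$.

The function $\varphi$ is continuous and tends to infinity at both ends, so that it has a minimum at some point $m$. By the previous inequality, it is strictly decreasing on $(-\infty,m]$ and strictly increasing on $[m,\infty)$. Therefore $\varphi(t+1)-\varphi(t)$ is negative for $t\leq m-1$, strictly increasing on $[m-1,m]$, and positive for $t\geq m$.

Thus $\|xC\|-\|x\|$ vanishes exactly once on each of the two arcs. It is positive at $e$ and negative at $f$, and the lemma follows.
\end{proof}

In the next three lemmas we assume that $\det A>0$ and $\det B>0$. Since $\rho(M_w)=1$ and $0<\det M_w<1$, the matrix $M_w$ has a real eigenvector $x_0$ of norm $1$, with $x_0M_w=\pm x_0$. Extend the sequence $(w_i)$ with period $n$, and let $x_i=x_0M_{w_1\cdots w_i}$. Then $x_{i+n}=\pm x_i$. The sequence $\|x_i\|$ is periodic and nonincreasing, hence $\|x_i\|=1$ for all $i$.

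\begin{lemma}\label{distinct}
The vectors $x_0,\ldots,x_{n-1}$ have distinct directions.
\end{lemma}

\begin{proof}
Otherwise $x_j=\pm x_i$ for some $0\leq i<j<n$. The matrix of the word $w_{i+1}\cdots w_j$ then has the eigenvalue $\pm1$, which contradicts Lemma \ref{tight}.
\end{proof}

We call {\em positions} the elements of $\Z/n\Z$. We order them cyclically {\em according to the directions of the vectors $x_i$}; from now on, arcs and successors refer to this order. Two disjoint sets of positions {\em cross} if there are four positions which, in cyclic order, belong alternately to the one and to the other.

For a word $u$, let
$$
D(u)=\{i\mid w_{i+1}\cdots w_{i+|u|}=u\},\qquad E(u)=D(u)+|u|
$$
be the sets of positions where $u$ begins and ends. On directions, the bijection $i\mapsto i+|u|$ from $D(u)$ to $E(u)$ is given by the matrix $M_u$. Since $\det M_u>0$, {\em this bijection preserves the cyclic order}.

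\begin{lemma}\label{cross}
Let $u,v$ be two words of the same length with $\det(M_u-M_v)<0$. Then $D(u)$ and $D(v)$ do not cross, and neither do $E(u)$ and $E(v)$.
\end{lemma}

\begin{proof}
If $i\in D(u)$, then $\|x_iM_u\|=1\geq\|x_iM_v\|$. The opposite inequality holds for $i\in D(v)$. By Lemma \ref{arcs}, the directions of $D(u)$ and of $D(v)$ lie respectively in two closed arcs that meet only at their endpoints. An arc containing the first and the third of four distinct points contains the second or the fourth in its interior. Hence, by Lemma \ref{distinct}, the two sets do not cross.

If $i\in E(u)$, then $\|x_iM_u^{-1}\|=1$, while $1=\|x_iM_v^{-1}M_v\|\leq\|x_iM_v^{-1}\|$. The same holds with $u$ and $v$ exchanged. Moreover $M_u^{-1}-M_v^{-1}=M_u^{-1}(M_v-M_u)M_v^{-1}$ has a negative determinant. We conclude in the same way, by applying Lemma \ref{arcs} to the inverse matrices.
\end{proof}

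\begin{lemma}\label{count}
Let $F_1,\ldots,F_k$, with $k\geq1$, be sets of words of length $\ell$, each having at most four elements. Suppose that $\det(M_u-M_v)<0$ whenever $u,v$ are distinct cyclic factors of $w$ lying in the same set $F_t$. Then at most $12k$ words of the product $F_1\cdots F_k$ are cyclic factors of $w$.
\end{lemma}

\begin{proof}
Consider a nonempty set $S$ of positions, with a coloring. A {\em cut} is an element of $S$ whose color differs from that of its successor in $S$. If there are at least two colors, their number is at most the number of cuts.

We claim that a coloring with $r$ colors, in which no two color classes cross, has at most $2(r-1)$ cuts. This is clear for $r=1$. If $r\geq2$, read $S$ linearly from some starting point, and choose a color whose first and last occurrences are as close as possible. Another color occurring between them would have all its occurrences between them, since the classes do not cross; this is impossible by our choice. Hence the chosen class is an arc of $S$. Deleting it lowers the number of cuts by at most $2$, and the claim follows by induction.

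Let now $S_0$ be the set of positions where a word of $F_1\cdots F_k$ begins; we may assume that it is nonempty. Let $S_t=S_0+t\ell$ for $0\leq t\leq k$. Give each element of $S_t$ as {\em main color} the word of length $t\ell$ that ends there, and let $\kappa_t$ be the number of cuts of this coloring. Then $\kappa_0=0$, and we want to bound the number of main colors of $S_k$. It is enough to prove that $\kappa_{t+1}\leq\kappa_t+12$ for $0\leq t<k$.

We use two further colorings. The {\em forward color} of an element of $S_t$ is the word of $F_{t+1}$ that begins there. The {\em backward color} of an element of $S_{t+1}$ is the word of $F_{t+1}$ that ends there. By Lemma \ref{cross} and the claim, each of these colorings has at most $6$ cuts.

Let $j\in S_{t+1}$ be a main cut which is not a backward cut, and let $j'$ be its successor in $S_{t+1}$. Then $j$ and $j'$ have the same backward color $u$. Put $i=j-\ell$ and $i'=j'-\ell$. These two elements of $S_t$ have different main colors. The bijection from $S_t\cap D(u)$ to $S_{t+1}\cap E(u)$ preserves the cyclic order, so that $i'$ is the successor of $i$ in $S_t\cap D(u)$. If $i'$ is also the successor of $i$ in $S_t$, then $i$ is a main cut. Otherwise the successor of $i$ in $S_t$ is not in $D(u)$, and $i$ is a forward cut. Since $j\mapsto i$ is injective, we obtain $\kappa_{t+1}\leq6+\kappa_t+6$.
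\end{proof}

The last lemma is purely algebraic.

\begin{lemma}\label{identities}
Let $G,H$ be $2\times2$ matrices with the same trace $\tau$ and the same determinant $\delta$. Let $z=\tr(GH)$ and $\Delta=-\det(G-H)$. Then $\Delta=\tau^2-z-2\delta$, and
\begin{align}
\tau^2\,GHG&=\delta\,(H^2G+GH^2)+z\,G^3-\delta\Delta\,G,\label{id1}\\
(2\delta-z)\,G^3&=\delta\,(HG^2+G^2H)+(2\delta-\tau^2)\,GHG+\delta\Delta\,G,\label{id2}\\
G^4&=(\tau^2-2\delta)\,G^2-\delta^2I,\label{id3}\\
\tr(G^2H^2)&=2\delta^2-\tau^2(2\delta-z).\label{id4}
\end{align}
\end{lemma}

\begin{proof}
The value of $\Delta$ comes from the formula $\det(G-H)=\det G+\det H-\tr G\tr H+\tr(GH)$. The Cayley--Hamilton theorem and its polarization give
$$
G^2=\tau G-\delta I,\quad H^2=\tau H-\delta I,\quad GH+HG=\tau(G+H)+(z-\tau^2)I.
$$
We deduce that
\begin{align*}
G^3&=(\tau^2-\delta)G-\tau\delta I,\\
GHG&=zG+\delta H-\tau\delta I,\\
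H^2G+GH^2&=(\tau^2-2\delta)G+\tau^2H+\tau(z-\tau^2)I,\\
HG^2+G^2H&=\tau^2G+(\tau^2-2\delta)H+\tau(z-\tau^2)I.
\end{align*}
Substituting these expressions, the coefficients of $G$, $H$ and $I$ agree on the two sides of (\ref{id1}), and of (\ref{id2}). Identity (\ref{id3}) is the Cayley--Hamilton theorem for $G^2$. Finally, (\ref{id4}) is obtained by taking the trace of $(\tau G-\delta I)(\tau H-\delta I)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The three assertions are clear when $w$ is a letter. We assume that $n=|w|\geq2$, and we use the normalization and the notation of Section 4. Dividing the matrices by $\hat\rho$ does not affect the hypotheses of (iii).

\medskip

(i) Since $p_w(m)\leq n$, we may assume that $n\geq3$.

Suppose first that one of the determinants is nonpositive, say $\det A\leq0$. By Lemma \ref{square}, $aa$ is not a cyclic factor of $w$. If also $\det B\leq0$, then $bb$ is not one either; thus the letters alternate and $n=2$, since $w$ is primitive. Hence $\det B>0$, so that $\det M_{ab}\leq0$, and $abab$ is not a cyclic factor, again by Lemma \ref{square}. It follows that $aba$ is not a cyclic factor, since it could be followed neither by $a$ nor by $b$. Only six words of length $4$ avoid both $aa$ and $aba$, namely
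$$
bbbb,\quad abbb,\quad babb,\quad bbab,\quad bbba,\quad abba.
$$
Therefore $p_w(4k)\leq6^k$.

Suppose now that both determinants are positive. We partition the sixteen words of length $4$ into six families:
\begin{gather*}
\{aaaa\},\qquad\{aaab,aaba,abaa,baaa\},\qquad\{aabb,abab,abba\},\\
\{bbbb\},\qquad\{abbb,babb,bbab,bbba\},\qquad\{baab,baba,bbaa\}.
\end{gather*}
Two distinct words of the same family are, in some order, of the form $u=pc^jdq$ and $v=pdc^jq$, where $\{c,d\}=\{a,b\}$, $j\geq1$, and $p,q$ are words. Assume that they are cyclic factors of $w$. By the Cayley--Hamilton theorem, $M_c^j=\xi M_c+\eta I$ for some real numbers $\xi,\eta$. If $\xi=0$, then $\|M_c^j\|=|\eta|=\rho(M_c)^j<1$, although $c^j$ is a cyclic factor; this contradicts Lemma \ref{tight}. Hence $\xi\neq0$. Now $M_u-M_v=\pm\xi\,M_pJM_q$, and (\ref{J}) gives
$$
\det(M_u-M_v)=\xi^2\det M_p\,\det J\,\det M_q<0.
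$$
Thus Lemma \ref{count} applies to each sequence of $k$ families. There are $6^k$ such sequences, and each word of length $4k$ lies in the product of one of them. This proves (i).

\medskip

(ii) Suppose that both words are cyclic factors of $w$. Then so are $aa$ and $bb$, hence $\det A>0$ and $\det B>0$ by Lemma \ref{square}. We apply Lemma \ref{identities} to $G=AB$ and $H=BA$. Here $0<\delta<1$, and $\Delta=-\det J>0$. Put $t=\tau^2$ and $e=2\delta-z$, so that
$$
\Delta=t-z-2\delta=t+e-4\delta.
$$
By Lemma \ref{tight}, every product of the matrices $G,H$ has norm at most $1$, and $\|GHG\|=\|G^3\|=\|G^4\|=1$. Taking norms in (\ref{id1}), (\ref{id2}) and (\ref{id3}), we obtain
\begin{align}
t&\leq2\delta+|z|+\delta\Delta,\label{in1}\\
|e|&\leq2\delta+|2\delta-t|+\delta\Delta,\label{in2}\\
1&\leq|t-2\delta|+\delta^2.\label{in3}
\end{align}
The real matrix $G^2H^2$ has determinant $\delta^4$ and spectral radius at most $1$. Its trace is therefore at least $-1-\delta^4$, and (\ref{id4}) gives
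\begin{equation}\label{in4}
te\leq(1+\delta^2)^2.
\end{equation}

If $z\geq0$, then (\ref{in1}) reads $t\leq t-(1-\delta)\Delta$, which is false. Hence $z<0$, so that $e=2\delta+|z|>0$, and (\ref{in1}) becomes
\begin{equation}\label{in5}
(1-\delta)t+4\delta^2\leq(1+\delta)e.
\end{equation}
If $t\leq2\delta$, then (\ref{in2}) reads $e\leq e-(1-\delta)\Delta$, which is false too. Hence $t>2\delta$, and (\ref{in3}) gives $t\geq t_0$, where $t_0=1+2\delta-\delta^2>0$.

Multiply (\ref{in5}) by $t$, and use $t\geq t_0$ on the left and (\ref{in4}) on the right. We get
$$
(1-\delta)t_0^2+4\delta^2t_0\leq(1+\delta)(1+\delta^2)^2,
$$
that is,
$$
1+3\delta+2\delta^2+2\delta^3+\delta^4-\delta^5\leq1+\delta+2\delta^2+2\delta^3+\delta^4+\delta^5.
$$
This means that $\delta\leq\delta^5$, which contradicts $0<\delta<1$.

\medskip

(iii) Replacing $B$ by $-B$ changes neither $\det B$ nor the spectrum maximizing words. We may therefore assume that $\det(A-B)<0$. Both letters occur in $w$, since $w$ is primitive and $n\geq2$. By Lemma \ref{cross}, $D(a)$ and $D(b)$ are two complementary arcs of the circle of positions, and so are $E(a)$ and $E(b)$.

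Let $\pi$ be the permutation $i\mapsto i+1$ of the positions. It has a single cycle. It maps the arc $D(a)$ onto the arc $E(a)$ and preserves their cyclic orders. Hence $D(a)$ is the union of two consecutive arcs $I_1,I_2$, one of them possibly empty, such that $\pi$ is increasing on each, and such that $E(a)$ consists of $\pi(I_2)$ followed by $\pi(I_1)$. In the same way, $D(b)$ is the union of two consecutive arcs $I_3,I_4$, and $E(b)$ consists of $\pi(I_4)$ followed by $\pi(I_3)$.

Around the circle we thus meet $I_1,I_2,I_3,I_4$ in this order, and their images in the order $\pi(I_4),\pi(I_3),\pi(I_2),\pi(I_1)$. Renumber the positions $0,\ldots,n-1$ in cyclic order, starting with the first point of $D(a)$. Then $\pi$ is given by (\ref{pi}), where $c_h=|I_h|$ and $s$ is the number of the first point of $E(b)$. The letter of $w$ that begins at a position is $a$ on $I_1\cup I_2$ and $b$ on $I_3\cup I_4$. Hence $w$ is an exchange word. \qed

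\section{Consequences}

We first count the admissible words, all pairs of matrices being taken together.

\begin{corollary}\label{rare}
Let $N(n)$ be the number of admissible words of length $n$. Then
$$
\limsup_{n\to\infty}N(n)^{1/n}\leq6^{1/4}<1.566.
$$
In particular, for large $n$, the proportion of the words of length $n$ that are spectrum maximizing with relative uniqueness, for some pair of real $2\times2$ matrices, is less than $0.79^n$.
\end{corollary}

\begin{proof}
Fix $k\geq1$, and let $w$ be admissible of length $n$. There are at most $2^{16^k}$ possibilities for its set $L$ of cyclic factors of length $4k$, and $|L|\leq12k\cdot6^k$ by Theorem \ref{main}(i). The word $w$ is a product of $\lfloor n/4k\rfloor$ words of $L$, followed by a word of length less than $4k$. Hence
$$
N(n)\leq2^{16^k}\cdot2^{4k}\cdot(12k\cdot6^k)^{n/4k}.
$$
The upper limit is therefore at most $(12k)^{1/4k}\,6^{1/4}$, and we let $k$ tend to infinity. The last assertion follows from Section \ref{jsr}, since $6^{1/4}/2<0.79$.
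\end{proof}

This count does not exhibit any word that fails to be admissible. Explicit ones come from Theorem \ref{main}(ii).

\begin{corollary}
No word having $(ab)^4baab$ as a cyclic factor is admissible. In particular, $(ab)^mba$ is not admissible for any $m\geq4$.
\end{corollary}

\begin{proof}
The word $(ab)^4baab$ begins with $(ab)^4$ and ends with $abbaab$. For $m\geq4$, it is a factor of the square of $(ab)^mba$.
\end{proof}

The word $aabababb$ of \cite{V} is conjugate to $(ab)^3ba$, so that it is the term just before this family.

Our last consequence concerns the phenomenon found in \cite{BL}. A word and its reversal are always isospectral, so that a spectrum maximizing word which is not conjugate to its reversal always comes with a second one. The next statement shows where this cannot happen.

\begin{corollary}
Let $\mathcal U$ be the open set of the pairs of real $2\times2$ matrices such that $\det A>0$, $\det B>0$ and $\det(A-B)\det(A+B)<0$. Each minimal spectrum maximizing word of a pair in $\mathcal U$ is a product of two palindromes. When the pair ranges over $\mathcal U$, these words form at most $n\binom{n+3}{3}$ conjugacy classes of length $n$.
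\end{corollary}

\begin{proof}
Apply Theorem \ref{main}(iii) and Lemma \ref{twopal}. The conjugacy class of an exchange word of length $n$ is determined by $(c_1,c_2,c_3,c_4)$ and $s$.
\end{proof}

Two questions remain open. We do not know which exchange words are admissible, and we have no reason to think that the constant $6^{1/4}$ in Corollary \ref{rare} is optimal. In particular, the number of admissible words may well be subexponential.

\end{document}
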